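\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Graph Homology and Stability of Non-Reciprocal Oscillator Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bronski, DeVille and Ferguson showed that the index of a symmetric signed
Laplacian is the number of negative edges minus the index of a form on the
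first homology group. We remove the symmetry hypothesis, which fails for the
Kuramoto--Sakaguchi model. For arbitrary weights the formula holds with the
index of the form replaced by a winding number of a frequency-dependent cycle
matrix. We then determine when the frequency can be dispensed with. Among all
sign patterns on all simple graphs, exactly five families have an index that
changes only when the reduced determinant vanishes, and we compute the index in
each. No bound in terms of negative edges and cycles survives in general: for
every phase lag in $(0,\pi/2)$, a Kuramoto--Sakaguchi network with one cycle
and any positive number of long links can have an unstable manifold of any
dimension.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $N$ vertices and cycle rank
$C=|E|-N+1$, and suppose that each edge $vw$ carries two nonzero real weights
$\g_{vw}$ and $\g_{wv}$. The Laplacian of $G$ is
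\[
  (\cL x)_v=\sum_{w\sim v}\g_{vw}(x_w-x_v),
\]
and its index $n_+(\cL)$ is the number of its eigenvalues with positive real
part, counted with algebraic multiplicity.

For symmetric weights the index is well understood. Bronski and
DeVille~\cite{BD} found sharp bounds on it in terms of the signs of the edges.
Bronski, DeVille and Ferguson~\cite{BDF} then found an exact formula. If $E_-$
is the set of negative edges and $\Z_G$ is the $C\times C$ cycle intersection
matrix, then
\begin{equation}\label{eq:BDF}
  n_+(\cL)=|E_-|-n_+(\Z_G)-n_0(\Z_G),
\end{equation}
where $n_0$ is the nullity. The last term is absent from~\cite{BDF}, whose
proof treats nonsingular $\Z_G$. It was supplied by Berkolaiko, Bronski and
Goresky~\cite{BBG}, who also extended the formula to nowhere vanishing
eigenvectors of real symmetric matrices, and so to symmetrizable networks. In
particular,
\begin{equation}\label{eq:bound}
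  |E_-|-C\le n_+(\cL)\le|E_-|.
\end{equation}

Much less is known if $\cL$ cannot be symmetrized. Bronski, Carty and
DeVille~\cite{BCD} give a sufficient condition for stability and compute the
index modulo two. Ahmadizadeh, Shames, Martin and Ne\v si\'c~\cite{ASMN} use
the Nyquist criterion to study stability when negative weights are added
between one pair of vertices. Kastendiek, Niehues and Hellmann~\cite{KNH} give
sufficient conditions using matrix phases. The difficulty is that a complex
pair of eigenvalues can cross the imaginary axis, and the reduced determinant
does not detect this. Combinatorial conditions that exclude such crossings, or
fix the inertia, have been studied for other classes of matrices; see for
example~\cite{ABP,RB}.

In this paper we determine what becomes of~\eqref{eq:BDF} without symmetry.
Theorem~\ref{thm:index} is an exact formula on the cycle space, valid for all
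weights, that contains~\eqref{eq:BDF}. Theorem~\ref{thm:static} shows
that~\eqref{eq:BDF} keeps its original form on two classes of
non-symmetrizable networks, one of which is all rings with signed edges.
Theorem~\ref{thm:class}, our principal result, lists all the sign patterns
for which a formula of this kind is possible. Theorem~\ref{thm:any} shows that
both inequalities in~\eqref{eq:bound} can fail by any amount, with $C=1$ and
with weights as close to symmetric as we please.

\subsection{Connection to nonlinearly coupled phase oscillators}

The motivating example is the Kuramoto--Sakaguchi model~\cite{SK}
\begin{equation}\label{eq:KS}
  \frac{d\theta_v}{dt}=\omega_v+\sum_{w\sim v}\delta_{vw}
  \sin(\theta_w-\theta_v+\alpha),\qquad
  \delta_{vw}=\delta_{wv}>0,\quad 0\le\alpha<\frac\pi2 .
\end{equation}
Every configuration $\theta$ is a fixed point for a suitable $\omega$. The
Jacobian there is the Laplacian with weights
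$\g_{vw}=\delta_{vw}\cos(\theta_w-\theta_v+\alpha)$, and $n_+(\cL)$ is the
dimension of the unstable manifold. This model is among the applications named
in~\cite{BDF}, but for $\alpha>0$ its Jacobian is in general not symmetrizable,
so~\eqref{eq:BDF} does not apply. We return to it in Section~\ref{sec:nonlin}.

\section{Summary of Results}

\subsection{Definitions}

\begin{define}
Graphs are finite, connected and without loops. Parallel edges are allowed
unless the graph is called simple; their contributions to $\cL$ add. A
\textbf{ring} is a graph that consists of a single cycle with $N\ge3$.

Let $\tau(\cL)$ be the coefficient of $\la$ in $\det(\la-\cL)$. Up to sign this
is the reduced determinant. It is nonzero exactly when $0$ is a simple
eigenvalue, and then
\begin{equation}\label{eq:parity}
  \sgn\tau(\cL)=(-1)^{n_+(\cL)}.
\end{equation}
We call $\cL$ \textbf{hyperbolic} if $\tau(\cL)\ne0$ and no nonzero eigenvalue
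lies on the imaginary axis.
\end{define}

\begin{define}
The \textbf{sign pattern} of $G$ is the list of the signs of its $2|E|$
weights. An edge is \textbf{positive} or \textbf{negative} if both of its
weights are, and \textbf{mixed} otherwise. A vertex $v$ is positive or negative
if all the weights $\g_{vw}$, $w\sim v$, are, and mixed otherwise. The graph is
\textbf{edge-signed} if it has no mixed edge, \textbf{vertex-signed} if it has
no mixed vertex, and \textbf{one-signed} if all its weights have the same sign.

The \textbf{holonomy} of an oriented cycle is the product of the ratios
$\g_{vw}/\g_{wv}$ along it. We call $G$ \textbf{reversible} if there are
$\mu_v>0$ with $\mu_v\g_{vw}=\mu_w\g_{wv}$ on all edges. Equivalently, $G$ is
edge-signed and every holonomy is $1$.

A \textbf{cactus} here means a simple graph all of whose cycles are triangles.
Trees, including a single vertex, are cacti. To \textbf{attach} a graph is to
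identify one of its vertices with a vertex already present.
\end{define}

Any pair of real numbers $(p,q)$ equals $(p+s,q+s)+(-s,-s)$ with $s$ large. So a
mixed or one-way edge is a positive and a negative edge in parallel, and
\emph{every real matrix with zero row sums is the Laplacian of an edge-signed
graph}. Each such splitting adds one to $C$.

\begin{define}\label{def:Z}
Let $G$ be edge-signed. Orient the edges, choose a spanning tree $T$, and let
$K=E\setminus T$, so that $|K|=C$. Choose $\mu_v>0$ with
$\mu_v\g_{vw}=\mu_w\g_{wv}$ on $T$, and put $M=\diag(\mu_v)$. For an edge
$e=(v,w)$ set
\[
  c_e=\mu_v\g_{vw},\qquad h_e=\frac{\mu_w\g_{wv}}{\mu_v\g_{vw}},\qquad
  b_e=\1_v-\1_w,\qquad \hat b_e=\1_v-h_e\1_w ,
\]
where the $\1_v$ are the coordinate vectors. Let $B_T,B_K,\hat B_K$ have columns
$b_e$ or $\hat b_e$, and let $D,D_T,D_K$ be the diagonal matrices of the $c_e$
on $E,T,K$. There is a unique $P$ with $B_K=B_TP$, and the columns of
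$Y=\binom{-P}{I}$ are a basis of $H_1(G;\R)$. With the positive definite matrix
$A=B_T^\top M^{-1}B_T$, define the $C\times C$ \textbf{cycle matrix}
\[
  \Z(\la)=-D_K^{-1}-P^\top(\la+AD_T)^{-1}B_T^\top M^{-1}\hat B_K .
\]
Its poles are real and nonzero. If $G$ is reversible then $\hat B_K=B_K$, and
$\Z(0)=-Y^\top D^{-1}Y$ is the cycle intersection matrix $\Z_G$ of~\cite{BDF}.

For small $\epsilon>0$ let $\phi(y)$, $0\le y\le\infty$, be the continuous
argument of $\det(-\Z(\epsilon+iy))$ with $\phi(\infty)=-\pi|E_-\cap K|$. The
\textbf{winding index} of $G$ is the integer $\nu(G)=-\phi(0)/\pi$.
\end{define}

\subsection{Theorems}

\begin{thm}\label{thm:index}
For every edge-signed graph,
\begin{equation}\label{eq:index}
  n_+(\cL)=|E_-|-\nu(G).
\end{equation}
In particular $\nu(G)$ does not depend on the choices made. The multiplicity of
a point of the imaginary axis as an eigenvalue of $\cL$ is the order to which
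$\la\det\Z(\la)$ vanishes there. If $G$ is reversible, then
$\nu(G)=n_+(\Z_G)+n_0(\Z_G)$.
\end{thm}

Formula~\eqref{eq:index} uses the cycle matrix at all frequencies,
while~\eqref{eq:BDF} is static. The next result gives static formulas for
networks that are not reversible.

\begin{thm}\label{thm:static}
In each of the following cases $\cL$ has no nonzero imaginary eigenvalue.
\begin{enumerate}
\item[(a)] Let $G$ be obtained from a reversible graph $G_0$ by attaching
one-signed cacti, with arbitrary holonomies, that contain $t$ negative
triangles in all. Then
\[
  n_+(\cL)=|E_-|-t-n_+(\Z_{G_0})-n_0(\Z_{G_0}).
\]
\item[(b)] Let $G$ be an edge-signed ring, with $a_i=\g_{i,i+1}$ and
$b_i=\g_{i+1,i}$ (indices modulo $N$), and put
\begin{equation}\label{eq:z}
  z=-\frac1N\sum_{i=1}^N\frac1{b_i}\sum_{l=0}^{N-1}\ \prod_{m=1}^{l}
  \frac{a_{i+m}}{b_{i+m}} .
\end{equation}
Then $n_+(\cL)=|E_-|$ if $z<0$, and $n_+(\cL)=|E_-|-1$ if $z\ge0$.
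\end{enumerate}
\end{thm}

For symmetric weights $z=-\sum_i1/b_i=\Z_G$, so (b) is~\eqref{eq:BDF} with a
twisted cycle sum.

Suppose that, for some sign pattern, the index is determined by the inertia of
a symmetric matrix that depends continuously on the weights and is singular
only where $\tau=0$. Then condition (ii) of the next theorem holds. The theorem
therefore gives the full extent of formulas like~\eqref{eq:BDF}.

\begin{thm}\label{thm:class}
For a sign pattern on a simple graph the following are equivalent.
\begin{enumerate}
\item[(i)] No Laplacian with this pattern has a nonzero imaginary eigenvalue.
\item[(ii)] The index is constant along every path of weights with this pattern
on which $\tau\ne0$.
\item[(iii)] The pattern is of one of five types:
\begin{enumerate}
\item[\rm(V)] a vertex-signed graph;
\item[\rm(R)] an edge-signed ring;
\item[\rm(T)] an edge-signed tree with one-signed cacti attached;
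\item[\rm(H)] a triangle $uvw$ with $uv$ positive, $vw$ negative and
$\g_{uw}>0>\g_{wu}$, with a positive cactus attached at $u$ and a negative
cactus attached at $w$;
\item[\rm(D)] the diamond graph on $u,w,v_1,v_2$ with $uv_1,uv_2$ positive,
$v_1w,v_2w$ negative and $\g_{uw}>0>\g_{wu}$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{remark}
The index is explicit in all five types. Types (R) and (T) are covered by
Theorem~\ref{thm:static}, type (V) by Lemma~\ref{lem:vertex}, and type (H), for
$\tau\ne0$, by Lemma~\ref{lem:hinge}. In type (D) the spectrum is real, so
Descartes' rule of signs gives the index. The count in type (V) is known from
the theory of fluid queues~\cite{BRW,Son}, and we claim no novelty for it.

The classification concerns entire sign patterns in which every edge has two
nonzero weights. We do not classify patterns with one-way edges, or subfamilies
of a pattern such as those with equal couplings. Theorem~\ref{thm:index} does
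apply to them.
\end{remark}

\begin{cor}\label{cor:unique}
A sign pattern on a simple graph determines the index if and only if it is
one-signed or of type {\rm(T)}.
\end{cor}

Finally, the winding index obeys no bound in terms of $C$.

\begin{thm}\label{thm:any}
Let $R$ be an edge-signed ring with exactly one negative edge and holonomy
different from $1$. Let $k\ge1$ and $j\ge0$ be integers. One can multiply each
edge of $R$ (that is, both of its weights) by a positive constant, and attach
trees with symmetric weights, so that the resulting graph has $C=1$, has
$|E_-|=k$, and has a hyperbolic Laplacian of index $j$.
\end{thm}

The proofs are in Section~\ref{sec:proofs}, and we indicate their ideas here.
Theorem~\ref{thm:index} is the generalized Nyquist argument~\cite{MP}, applied
to the chords of a spanning tree. On a ring, passing from vertices to edges
turns an edge-signed Laplacian into a vertex-signed one. (A related spectral
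theory for cyclic systems is developed in~\cite{MPS}.) A positive cactus, even
an irreversible one, shares a classical property of resistor--capacitor
networks: its admittance at imaginary frequencies lies in the first quadrant.
For the converse in Theorem~\ref{thm:class}, we show that the failure of (ii)
is inherited from suitable graph minors, and that four small patterns account
for every failure.

\section{Linear Examples}\label{sec:lin}

\subsection{One-cycle graphs}

Take a ring with one edge of weights $(-g,-g)$, $g>0$, and $N-1$ edges of
weights $a_i=a>0$, $b_i=b>0$. Put $S_n=\sum_{m=0}^{n-1}a^mb^{n-1-m}$. Summing
over rooted trees (Lemma~\ref{lem:mtt}) gives $\tau=S_N-NgS_{N-1}$, and
$z=\tau/(Ngb^{N-1})$. By Theorem~\ref{thm:static}(b), the index is $0$ if
\[
  g\le\frac{S_N}{NS_{N-1}}
\]
and $1$ otherwise. For $a=b$ this is the threshold $a/(N-1)$ of~\cite{BDF}. For
$a\ne b$ the threshold is asymptotic to $\max(a,b)/N$ as $N\to\infty$.

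\subsection{Four obstructions}\label{sec:obs}

Call a sign pattern \textbf{wild} if there is a continuous path of weights,
each having the prescribed sign or being zero, along which $\tau\ne0$ and whose
endpoints are hyperbolic with different indices. A small perturbation of the
path makes all weights nonzero, so a wild pattern violates (ii). Reversing all
signs preserves wildness. The following patterns are wild. Weights that are not
mentioned are zero.

\medskip\noindent\textbf{(W1)} \emph{A path $uvw$ in which the edge $uv$ and
the vertex $v$ are mixed.} Up to reversal of signs we may take $\g_{uv}=1$,
$\g_{vu}=-t$, $\g_{vw}=2$. The characteristic polynomial is
$\la(\la^2+(3-t)\la+2)$. As $t$ goes from $2$ to $4$, the index goes from $0$
to $2$.

\medskip\noindent\textbf{(W2)} \emph{A positive and a negative edge in parallel
between $u$ and $v$, and an unmixed edge $vw$.} Write $(1,-t)=(2,1)+(-1,-t-1)$
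in (W1).

\medskip\noindent\textbf{(W3)} \emph{A positive $4$-cycle $1234$ with a negative
pendant edge $15$.} By Lemma~\ref{lem:mtt}, $\tau<0$ throughout this pattern.
Symmetric weights give index $1$ by~\eqref{eq:BDF}. The weights $\g_{12}=2000$,
$\g_{23}=\g_{34}=\g_{41}=1$, $\g_{15}=-2023$ give the characteristic polynomial
\[
  \la\bigl[(\la-23)(\la+1)^3-2000\bigr]=\la(\la^2-2\la+17)(\la^2-18\la-119),
\]
which is hyperbolic of index $3$. Join the two by a segment.

\medskip\noindent\textbf{(W4)} \emph{A positive triangle $123$ with negative
pendant edges $14$ and $25$.} Here $\tau>0$ throughout, and symmetric weights
give index $2$. The weights $\g_{12}=\g_{23}=20$, $\g_{31}=1$,
$\g_{14}=\g_{25}=-30$ give
\[
  \la^2\bigl[(\la-10)^2(\la+1)-400\bigr]=\la^2(\la-15)(\la^2-4\la+20).
\]
Nearby weights with the strict pattern have index at least $3$, hence $4$
by~\eqref{eq:parity}, and are therefore hyperbolic. Again use a segment.

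\subsection{A stable negative triangle}

Give a triangle the weights $\g_{12}=\g_{23}=\g_{31}=-2$, with reverse weights
zero. Attach to each vertex $v$ a leaf $\ell$ with $\g_{v\ell}=7/2$ and
$\g_{\ell v}=c>0$. By rotational symmetry the eigenvalues are the roots of
\[
  \la^2+(7/2+c+\beta)\la+c\beta,\qquad\beta\in\{0,\,-3\pm i\sqrt3\}.
\]
For $\beta\ne0$, both $7/2+\beta$ and $\beta/(7/2+\beta)$ have positive real
part. So for small $c$ the Laplacian is hyperbolic of index $0$, and it remains
so when the reverse weights are made slightly negative. For reversible weights
with this pattern, \eqref{eq:BDF} gives index $2$.

\section{Nonlinear example --- the Kuramoto--Sakaguchi model}\label{sec:nonlin}

The length of a link is the distance on the circle between the phases at its
ends, and a link is long if its length exceeds $\pi/2$. In the Jacobian
of~\eqref{eq:KS}, a link is positive if it is shorter than $\pi/2-\alpha$, and
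negative if it is longer than $\pi/2+\alpha$. On a ring all of whose links are
of these two kinds, Theorem~\ref{thm:static}(b) gives the exact dimension of
the unstable manifold. It is the number of long links, less one if $z\ge0$,
where
\[
  a_i=\delta_{i,i+1}\cos(\theta_{i+1}-\theta_i+\alpha),\qquad
  b_i=\delta_{i,i+1}\cos(\theta_{i+1}-\theta_i-\alpha).
\]
No Hopf bifurcation occurs at such a state. Attaching trees to the ring changes
the picture completely.

\begin{cor}
Let $0<\alpha<\pi/2$, $k\ge1$ and $j\ge0$. There is a system~\eqref{eq:KS} on a
graph with one cycle that has a fixed point with exactly $k$ long links and a
hyperbolic Jacobian of index $j$.
\end{cor}

For $\alpha=0$ and nonzero weights, \eqref{eq:bound} allows only $j=k-1$ and
$j=k$.

\begin{proof}
Choose $n$ with $\eta=\pi/(n-1)<\pi/2-\alpha$, and put $\theta_i=i\eta$,
$0\le i<n$, on a ring. The closing link has length $\pi$ and is negative. The
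others are positive, and the holonomy is
$(\cos(\eta+\alpha)/\cos(\eta-\alpha))^{n-1}\ne1$. Apply Theorem~\ref{thm:any}.
Rescaling a ring edge changes only its coupling $\delta$. A tree edge of
symmetric weight $\g$ is realized by $\delta=|\g|/\cos\alpha$ and a link of
length $0$ or $\pi$.
\end{proof}

Bronski, Carty and DeVille~\cite{BCD} observed numerically that three
oscillators lose stability through a real eigenvalue and not through a complex
pair. Some patterns on the triangle contain (W1), so this is not a consequence
of the signs. It is nevertheless true for equal couplings.

\begin{prop}
On a triangle with equal couplings, the Jacobian of~\eqref{eq:KS} never has a
nonzero imaginary eigenvalue.
\end{prop}

\begin{proof}
Take $\delta=1$, and let $c,s\in\R^3$ list the cosines and sines of the
differences $\theta_{i+1}-\theta_i$. The trace is $-2\cos\alpha\sum c_i$, so we
must show that $\sum c_i=0$ implies $\tau\le0$. Lemma~\ref{lem:mtt} gives
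\[
  \tau=3\cos^2\!\alpha\sum_{i<j}c_ic_j+\sin^2\!\alpha\sum_{i<j}s_is_j
  +W\sin\alpha\cos\alpha,\qquad W=\pm\det(\1,c,s).
\]
The three angles sum to zero, so $s_is_j=c_ic_j-c_k$ and $c_is_j+s_ic_j=-s_k$
for $\{i,j,k\}=\{1,2,3\}$. Put $u=|c|^2$. If $\sum c_i=0$, both sums above equal
$-u/2$. Moreover $c\cdot s=\sum s_i$ and $(\sum s_i)^2=3-2u$. The Gram
determinant is then
\[
  W^2=3u(3-u)-(3+u)(3-2u)=3u^2-(2u-3)^2\le3u^2 .
\]
Hence $\tau\le-\frac u2(\sqrt3\cos\alpha-\sin\alpha)^2\le0$.
\end{proof}

\section{Proof of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:index}}

Edge by edge, $M\cL=-\sum_ec_e\hat b_eb_e^\top$, and $\hat b_e=b_e$ on $T$. Thus
\[
  \cL=-M^{-1}(B_TD_T+\hat B_KD_KP^\top)B_T^\top .
\]
The map $B_T^\top$ identifies $\R^V/\R\1$ with $\R^T$, where $\cL$ acts as
$-AD_T-B_T^\top M^{-1}\hat B_KD_KP^\top$. Using $\det(I+UW)=\det(I+WU)$ we obtain
\begin{equation}\label{eq:det}
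  \det(\la-\cL)=\la\,\det(\la+AD_T)\,\det(D_K)\,\det(-\Z(\la)).
\end{equation}
The matrix $-AD_T$ is similar to $-A^{1/2}D_TA^{1/2}$. So its eigenvalues are
real and nonzero, and $|E_-\cap T|$ of them are positive. The statement about
multiplicities follows.

Take $\epsilon$ smaller than every positive real part of an eigenvalue of $\cL$
or of $-AD_T$. Suppose a real polynomial of degree $N-1$ has $m$ roots to the
right of the line $\re\la=\epsilon$ and none on it. Then its argument at
$\epsilon+iy$ increases by $\frac\pi2(N-1-2m)$ as $y$ goes from $0$ to
$\infty$. By~\eqref{eq:det},
\[
  \phi(\infty)-\phi(0)=-\pi\bigl(n_+(\cL)-|E_-\cap T|\bigr),
\]
which is~\eqref{eq:index}.

If $G$ is reversible, then $-\Z(\la)=D_K^{-1}+P^\top(\la A^{-1}+D_T)^{-1}P$. For
$\im\la\ge0$ this matrix has negative semidefinite imaginary part. So along
$\epsilon+iy$ its eigenvalues are nonzero and lie in the closed lower
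half-plane. The sum of their arguments, taken in $[-\pi,0]$, is continuous and
has the right value at infinity, so it equals $\phi(y)$. Hence
$\nu(G)=n_+(\Z(\epsilon))$. For real $\la$ near $0$ the symmetric matrix
$\Z(\la)$ is nondecreasing, and $\Z(\epsilon)$ is nonsingular. Therefore
$n_+(\Z(\epsilon))=n_+(\Z(0))+n_0(\Z(0))$ for small $\epsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:static}}

Let $\Omega=\{\zeta:\re\zeta\ge0,\ \im\zeta>0\}$.

\begin{lem}\label{lem:cactus}
Let $H$ be a one-signed cactus with a root $r$, and let $y>0$. A solution of
$(\cL_Hx)_v=iyx_v$, $v\ne r$, is determined by $x_r$, and satisfies
$(\cL_Hx)_r=-g_Hx_r$ for a number $g_H$ independent of $x$. We have
$\im g_H\ge0$. Moreover $\re g_H\ge0$ if $H$ is positive, and $\re g_H\le0$ if
$H$ is negative.
\end{lem}

\begin{proof}
Reversing all signs replaces $g_H$ by $-\overline{g_H}$, so let $H$ be positive.
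For $v\ne r$ we have $x_v=\sum_w\g_{vw}x_w/(iy+\sum_w\g_{vw})$, so
$|x_v|<\max|x|$ unless $x=0$. Thus there is exactly one solution with $x_r=1$,
and it has $|x_v|<1$ for $v\ne r$. Since $g_H=\sum_v\g_{rv}(1-x_v)$, it remains
to show that $\im x_v<0$ for each neighbor $v$ of $r$. We use induction on the
size of $H$.

The edge $rv$ is a bridge or lies in a unique triangle $rvw$. Delete the bridge
or the three edges of the triangle. Let $H_v$ be the component of $v$, rooted at
$v$, and put $m_v=iy+g_{H_v}$. By induction $m_v\in\Omega$. For a bridge,
$x_v=\g_{vr}/(m_v+\g_{vr})$, and we are done.

For a triangle define $m_w$ likewise, and put $p_v=m_v+\g_{vr}+\g_{vw}$ and
$p_w=m_w+\g_{wr}+\g_{wv}$. The equations at $v$ and $w$ give
\[
  x_v=\frac{\g_{vr}+\g_{vw}\g_{wr}/p_w}{p_v-\g_{vw}\g_{wv}/p_w}.
\]
The numerator is in the open fourth quadrant. Since $|p_w|>\g_{wv}$, the
denominator is in the open first quadrant. So $-\pi<\arg x_v<0$.
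\end{proof}

\noindent\textbf{Proof of (a).} Let $\cL_0$ be the Laplacian of $G_0$, with
$M\cL_0$ symmetric. Suppose $\cL x=iyx$ with $y>0$. By Lemma~\ref{lem:cactus},
$(\cL_0x)_v=(iy+g_v)x_v$ on $G_0$, where $\im g_v\ge0$. Multiply by
$\mu_v\bar x_v$, sum, and take imaginary parts. This gives
$\sum\mu_v(y+\im g_v)|x_v|^2=0$. So $x$ vanishes on $G_0$, and then on the
cacti.

Next we show that the eigenvalue $0$ has algebraic multiplicity
$\dim\ker\cL_0$. By the maximum principle, $\ker\cL$ consists of the vectors
that are constant on each cactus and restrict to an element of $\ker\cL_0$.
Suppose that $\cL x=f\in\ker\cL$, with $x$ and $f$ real. The Laplacian of a
cactus $H$ attached at $r$ has a positive left null vector $\pi$, by
Lemma~\ref{lem:mtt}. Pairing with it gives
$(\cL_Hx)_r=-f_r\sum_{v\ne r}\pi_v/\pi_r$. Thus $(\cL_0x)_v=\kappa_vf_v$ on
$G_0$, with $\kappa_v\ge1$. Then $\sum\mu_v\kappa_vf_v^2=f^\top M\cL_0x=0$, so
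$f=0$. Hence $0$ is semisimple.

The number of eigenvalues on the imaginary axis is therefore constant when the
weights of the cacti are deformed to $\pm1$, and so is the index. The deformed
graph is reversible. Its cycle intersection matrix is the direct sum of
$\Z_{G_0}$ and one scalar for each triangle of the cacti. This scalar is
positive for a negative triangle and negative for a positive one. Now apply
Theorem~\ref{thm:index}. \qed

\medskip\noindent\textbf{Proof of (b).} Write $\cL=F\Delta$, where
$(\Delta x)_i=x_{i+1}-x_i$ and $(Ff)_i=a_if_i-b_{i-1}f_{i-1}$. Both factors are
square, so $\cL$ has the same characteristic polynomial as
$\cL'=(\Delta F)^\top$. We compute
\[
  (\cL'f)_i=a_i(f_{i-1}-f_i)+b_i(f_{i+1}-f_i).
\]
This is a vertex-signed Laplacian with $|E_-|$ negative vertices, so
Lemma~\ref{lem:vertex} applies to it. Now delete the edge $i$ of $G$ and root
the remaining path at the vertex $i+1+l$. This rooted tree has weight
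$a_{i+1}\cdots a_{i+l}\,b_{i+l+1}\cdots b_{i+N-1}$. Hence
$\tau(\cL)=-Nz\prod b_i$, and $(-1)^{|E_-|}\tau>0$ exactly when $z<0$. \qed

\subsection{Proof of Theorem~\ref{thm:class}}

Continuity of eigenvalues gives (i)$\Rightarrow$(ii). We prove
(iii)$\Rightarrow$(i) and then (ii)$\Rightarrow$(iii).

\subsubsection{The five types}

Condition (i) holds in type (V) by Lemma~\ref{lem:vertex}, and in types (R) and
(T) by Theorem~\ref{thm:static}. Two types remain.

\begin{lem}\label{lem:hinge}
Type {\rm(H)} satisfies (i). If the negative cactus has $q$ vertices, including
$w$, then
\[
  n_+(\cL)=\begin{cases}q,&(-1)^q\tau>0,\\
  q-\sgn(\g_{vu}+\g_{vw}),&(-1)^q\tau<0.\end{cases}
\]
\end{lem}

\begin{proof}
Write $(\g_{uv},\g_{vu},\g_{uw})=(a,b,c)$ and
$(\g_{wv},\g_{vw},\g_{wu})=-(a',b',c')$, all six letters being positive. Suppose
$\cL x=iyx$ with $y>0$ and $x\ne0$. By Lemma~\ref{lem:cactus} there are $m,n$
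with $m,\bar n\in\Omega$ such that
\begin{align*}
  mx_u&=a(x_v-x_u)+c(x_w-x_u),\\
  nx_w&=a'(x_v-x_w)+c'(x_u-x_w),\\
  iyx_v&=b(x_u-x_v)-b'(x_w-x_v),
\end{align*}
and $x_u,x_v,x_w$ do not all vanish. Since $|m+a+c|>a+c$ and
$|n+a'+c'|>a'+c'$, we have $|x_u|,|x_w|<|x_v|$. Normalize $x_v=1$. Then
$U=1-x_u$ and $W=1-x_w$ have positive real parts. The third equation reads
$b'W/U=b+iy/U$, so $\im(W/U)>0$.

Put $\zeta=1/m$ and $\eta=1/n$, so that $\bar\zeta,\eta\in\Omega$. The first two
equations become
\[
  1=U+\zeta\bigl(aU+c(U-W)\bigr),\qquad 1=W+\eta\bigl(a'W+c'(W-U)\bigr).
\]
Subtracting gives $(\kappa+a\zeta)U=(\kappa+a'\eta)W$, where
$\kappa=1+c\zeta+c'\eta$. But
\[
  \im\bigl[(\kappa+a'\eta)\overline{(\kappa+a\zeta)}\bigr]
  =a'\im\eta+a\im\bar\zeta+(a'c+ac'+aa')\im(\eta\bar\zeta)>0 .
\]
Thus $\im(U/W)>0$, a contradiction. This proves (i).

To find the index, multiply the weights of both cacti by $s\ge1$. By
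Lemma~\ref{lem:mtt} this multiplies $\tau$ by $s^{N-3}$, so the index does not
change. Let $s\to\infty$ and apply Lemma~\ref{lem:strong}. Of the $N-3$ large
eigenvalues, $q-1$ lie in the right half-plane and the rest in the left. The
limit is the bare triangle, with the weights at $u$ and at $w$ multiplied by
positive constants. Keeping the same letters for its weights, its coefficient is
\[
  \tau'=(b-b')(c-c')-ba'-ab'-aa'-ac'-ca',
\]
and $\tau'$ has the sign of $(-1)^{q-1}\tau$. If $\tau'<0$, the triangle has
index $1$. If $\tau'>0$ and $b>b'$, then $c-c'>a'$, so the trace is negative and
the index is $0$. If $\tau'>0$ and $b<b'$, then $c'-c>a$, so the trace is
positive and the index is $2$.
\end{proof}

\begin{lem}
In type {\rm(D)} the spectrum is real.
\end{lem}

\begin{proof}
For a vertex $r$, the action of $\cL$ on $\R^V/\R\1$ in the coordinates
$x_i-x_r$ is the $3\times3$ matrix $(\cL_{ij}-\cL_{rj})_{i,j\ne r}$. Its
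off-diagonal entries are all positive for $r=w$, and all negative for $r=u$. By
the Perron--Frobenius theorem, it has a simple real eigenvalue of strictly
largest real part, and one of strictly smallest real part. The third eigenvalue
is then real as well.
\end{proof}

\subsubsection{Minors}

\begin{lem}\label{lem:minor}
Suppose a pattern $\sigma'$ is obtained from $\sigma$ by passing to a connected
subgraph, or by contracting an unmixed edge that has no parallel edge. If
$\sigma'$ is wild, so is $\sigma$.
\end{lem}

\begin{proof}
A graph is rebuilt from a connected subgraph by adding edges and leaves. Give an
added edge the weights zero. Give an added leaf $\ell$ at $v$ the weights
$\g_{v\ell}=0$ and $\g_{\ell v}=\pm1$. This multiplies the characteristic
polynomial by $\la\pm1$, so wildness is preserved.

Now let $uw$ be the contracted edge, and take a path of weights showing that
$\sigma'$ is wild. Give $uw$ the symmetric weight $\pm s$, double all the other
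weights $\g_{uv}$ and $\g_{wv}$, and keep the rest. Apply
Lemma~\ref{lem:strong}; the projection averages $x_u$ and $x_w$. As
$s\to\infty$, one eigenvalue tends to $\mp\infty$. The others converge,
uniformly along the path, to those of the contracted graph. So $\sigma$ is wild.
\end{proof}

Assume from now on that (ii) holds. Then the pattern is not wild, so none of
(W1)--(W4), with either overall sign, can be obtained from it by these
operations.

\subsubsection{Edge-signed patterns}\label{sec:edge}

Let $G$ be edge-signed and not wild. Suppose it is neither one-signed nor a
ring. We show that it is of type (T).

\emph{Every cycle is one-signed.} Otherwise take a shortest cycle containing
both signs. It has no chord, since a chord would give a shorter one. As $G$ is
not a ring, some edge joins the cycle to a vertex outside it. Keep the cycle and
this edge, and contract all edges of the cycle except one of each sign. The
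result is (W2).

\emph{Every cycle is a triangle.} Suppose a cycle, say a positive one, has
length at least $4$. There is a negative edge, and by the previous step it is
not a chord. So there is a path that starts on the cycle, is otherwise disjoint
from it, and ends with a negative edge. Contracting gives (W3).

Deleting the three edges of a triangle now leaves three components. At most one
of them contains an edge whose sign is opposite to that of the triangle, since
otherwise contraction gives (W4). Choose a vertex $o$ that meets edges of both
signs. For every triangle, the component of $o$ contains an edge of the
opposite sign. So the triangle and the other two components form a one-signed
cactus, which meets the rest of $G$ in one vertex. The part of $G$ that can be
reached from $o$ without using an edge of a triangle is a tree. The graph $G$
consists of this tree and the cacti of the triangles that meet it. This is type
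(T).

\subsubsection{Patterns with a mixed edge}

Finally suppose that $G$ is neither edge-signed nor vertex-signed.

\emph{No subtree $S$ has both a mixed edge and a vertex that is mixed in $S$.}
Otherwise choose such a vertex $v_1$ and such an edge at minimal distance in
$S$. Let $v_1,\dots,v_k$ be the path in $S$ whose last edge is that mixed edge.
The vertex $v_1$ has a neighbor $v_0$ in $S$ with
$\g_{v_1v_0}\g_{v_1v_2}<0$. By minimality, the other edges of the path
$v_1,\dots,v_k$ are unmixed, and so in $S$ are $v_2,\dots,v_{k-1}$. Hence
$\g_{v_1v_2}$ and $\g_{v_{k-1}v_k}$ have the same sign. Contracting
$v_1,\dots,v_{k-1}$ to a point gives (W1).

Let $e$ be any mixed edge, and let $f,f'$ be any two edges whose weights at a
common vertex $v$ have opposite signs. By what we have just shown, $e,f,f'$ do
not lie in a spanning tree. So they form a triangle, with $e$ opposite $v$. It
follows that there is only one mixed edge $e=uw$, and that $u$ and $w$ are not
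mixed. It also follows that every mixed vertex has exactly the neighbors $u$
and $w$, because a third edge would disagree in sign with $f$ or $f'$. Label so
that $u$ is positive and $w$ is negative. For each mixed vertex $v$, the edge
$uv$ is then positive and $vw$ is negative.

The graph $G-e$ is connected, edge-signed, not one-signed and not wild. By
Section~\ref{sec:edge} it is a ring or of type (T). If there are two mixed
vertices, then $G-e$ contains a $4$-cycle, so it equals that $4$-cycle and $G$
is of type (D).

If there is just one mixed vertex $v$, then $G-e-v$ has only unmixed edges and
vertices. So it consists of a positive component containing $u$ and a negative
component containing $w$. Then $G-e$ is not a ring. It is therefore of type
(T), both components are cacti, and $G$ is of type (H). This completes the
proof of Theorem~\ref{thm:class}. \qed

\medskip\noindent\textbf{Proof of Corollary~\ref{cor:unique}.} One-signed
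patterns and type (T) determine the index, by Lemma~\ref{lem:vertex} and
Theorem~\ref{thm:static}(a). Patterns that violate (ii) do not. Each remaining
pattern has rooted spanning trees of both signs. In type (V), compare a positive
and a negative root. In type (R), omit edges of opposite signs. In types (H) and
(D), take a tree containing $uw$ and move the root from $u$ to $w$. Making the
weights outside a given rooted tree small, we see that $\tau$ takes both signs.
By~\eqref{eq:parity} the index is not constant. \qed

\subsection{Proof of Theorem~\ref{thm:any}}

\emph{Step 1: a stable ring whose left null vector changes sign.} Multiply the
negative edge by $t>0$. By Lemma~\ref{lem:mtt}, $\tau=\beta_0-\beta_1t$ with
$\beta_0,\beta_1>0$. If $\cL_Rx=0$, the differences $f_i=x_{i+1}-x_i$ satisfy
$a_if_i=b_{i-1}f_{i-1}$. The holonomy is not $1$, so $f=0$. Thus $\cL_R$ has
rank $N-1$ for every $t$, and the row $(\tau_r)$ of its adjugate is nonzero.

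At $t=\beta_0/\beta_1$ the entries of this row sum to zero, so they include both
signs. Fix $t$ slightly smaller. Then $\tau>0$, and $\cL_R$ is hyperbolic of
index $0$ by Theorem~\ref{thm:static}(b). Its left null vector
$\pi_r=\tau_r/\tau$ has sum $1$ and has entries of both signs.

\emph{Step 2: placing the eigenvalues.} Choose $n\ge\max(j,k)$ and a monic real
polynomial $p$ of degree $n$ with $j$ roots in the open right half-plane and the
others in the open left half-plane. Choose distinct nonzero reals
$c_1,\dots,c_n$, exactly $k-1$ of them negative, with $p(-c_\ell)\ne0$. Then
\[
  \frac{p(\la)}{\prod_\ell(\la+c_\ell)}=1+\sum_\ell\frac{\rho_\ell}{\la+c_\ell},
  \qquad\rho_\ell\in\R\setminus\{0\}.
\]
By Step 1 there is, for each $\ell$, a ring vertex $r=r(\ell)$ such that
$\mu_\ell=\rho_\ell/(c_\ell\pi_r)$ is positive. Attach a leaf $\ell$ at $r$ with
$\g_{r\ell}=\mu_\ell c_\ell$ and $\g_{\ell r}=c_\ell$. The graph now has $k$
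negative edges.

Multiply the ring weights by $s$ and let $s\to\infty$. In
Lemma~\ref{lem:strong} the projection replaces the ring coordinates by
$\sum\pi_rx_r$. The large eigenvalues lie in the left half-plane. The others
converge to those of the star with center $0$ and weights
$\g_{0\ell}=\rho_\ell$, $\g_{\ell0}=c_\ell$. The characteristic polynomial of
this star is
\[
  \la\prod_\ell(\la+c_\ell)\Bigl(1+\sum_\ell\frac{\rho_\ell}{\la+c_\ell}\Bigr)
  =\la\,p(\la).
\]
So for large $s$ the Laplacian is hyperbolic of index $j$.

\emph{Step 3: making the trees symmetric.} This Laplacian is $M^{-1}\cL^\sharp$.
Here $M$ is diagonal, with entries $1$ on the ring and $\mu_\ell$ on the leaves,
and $\cL^\sharp$ has the symmetric weights $\mu_\ell c_\ell$ on the leaf edges.
A small change of $M$ preserves hyperbolicity and the index, so we may take $M$
rational. Multiplying $M$ and $\cL^\sharp$ by a common denominator, we may take
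it integral.

Start from the graph of $\cL^\sharp$, and attach to each vertex $v$ a further
$M_{vv}-1$ leaves of symmetric weight $s'>0$. Let $s'\to\infty$ in
Lemma~\ref{lem:strong}, where the projection now averages over each of the new
stars. The large eigenvalues tend to $-\infty$, and the others converge to those
of $M^{-1}\cL^\sharp$. For large $s'$ the graph has all the required
properties. \qed

\appendix
\section{Classical lemmas}

\begin{lem}[Directed matrix-tree theorem; see~\cite{Cha}]\label{lem:mtt}
For a vertex $r$ let $\tau_r=\sum_T\prod\g_{vw}$. The sum is over spanning
trees, and the product is over the edges of $T$, each directed from $v$ to $w$
toward $r$. Then every row of the adjugate of $-\cL$ equals $(\tau_r)_{r\in V}$.
In particular this row is annihilated by $\cL$, and $\tau(\cL)=\sum_r\tau_r$.
\end{lem}

The next count is the one known from fluid queues~\cite{BRW,Son}. We include a
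proof in order to cover the case $\tau=0$ in the form we need.

\begin{lem}\label{lem:vertex}
A vertex-signed Laplacian with $k$ negative vertices has no nonzero imaginary
eigenvalue. Its index is $k$ if $(-1)^k\tau>0$, and $k-1$ otherwise.
\end{lem}

\begin{proof}
Write $\cL=\Sigma Q$, where $\Sigma=\diag(\sigma_v)$, $\sigma_v=\pm1$, and $Q$
has positive weights. Let $\pi>0$ be the left null vector of $Q$ with sum $1$.
By Lemma~\ref{lem:mtt}, $(-1)^k\tau(\cL)$ has the sign of
$d=\sum\pi_v\sigma_v$. The Gershgorin discs of $\cL$ meet the imaginary axis
only at $0$. For $\epsilon>0$ those of $\Sigma(Q-\epsilon)$ miss the axis, and
this matrix has exactly $k$ eigenvalues in the right half-plane. We must count
how many of these tend to $0$ with $\epsilon$.

The eigenvalues near $0$ are the solutions of $\rho(\la)=\epsilon$, where
$\rho(\la)$ is the analytic eigenvalue of $Q-\la\Sigma$ with $\rho(0)=0$. We
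have $\rho'(0)=-d$. If $d\ne0$ there is one solution, and it is positive
exactly when $d<0$. If $d=0$, solve $Qf=\Sigma\1$; then $f$ is not constant.
Second-order perturbation theory gives
\[
  \tfrac12\rho''(0)=-\sum_v\pi_vf_v(Qf)_v
  =\tfrac12\sum_{v\ne w}\pi_vQ_{vw}(f_v-f_w)^2>0 .
\]
So there are two solutions, one in each half-plane.
\end{proof}

\begin{lem}[Strong coupling]\label{lem:strong}
Let $0$ be a semisimple eigenvalue of the $n\times n$ matrix $F$, with
multiplicity $m$ and spectral projection $\Pi$. Let $F_1$ be the restriction of
$F$ to $\ker\Pi$. For a matrix $J$, let $J_0$ be the restriction of $\Pi J$ to
the range of $\Pi$. As $s\to\infty$,
\[
  s^{m-n}\det(\la-J-sF)\to\det(-F_1)\det(\la-J_0)
\]
coefficient by coefficient. Thus $m$ eigenvalues of $J+sF$ converge to those of
$J_0$. The others, divided by $s$, converge to those of $F_1$. The convergence
is uniform for $J$ in bounded sets.
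\end{lem}

\begin{proof}
Choose a basis in which $F=0\oplus F_1$, and divide the last $n-m$ rows of
$\la-J-sF$ by $s$. The limit is block triangular, which gives the formula. The
remaining assertions follow from Rouch\'e's theorem and from $J/s+F\to F$.
\end{proof}

\end{document}
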